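\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=0.9cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\C}{\mathbb{C}}
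\newcommand{\D}{\mathbb{D}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\ddb}{i\partial\bar\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Optimal symplectic connections with K-semistable fibres]{Uniqueness of optimal symplectic connections on submersions with K-semistable fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An optimal symplectic connection is a relatively K\"ahler metric on a holomorphic submersion which solves an analogue of the Hermite--Einstein equation. Dervan and Sektnan proved that solutions are unique up to automorphisms, provided the fibres have constant scalar curvature K\"ahler (cscK) metrics and automorphism groups of constant dimension. Ortu extended the equation to polarised submersions with analytically K-semistable fibres, where it depends on a choice of degeneration to a submersion with cscK fibres, and predicted that uniqueness persists.

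We prove that in this generality the solution is unique up to isomorphism and does not depend on the degeneration. No hypothesis on automorphism groups is needed. For cscK fibres and arbitrary K\"ahler classes we also prove uniqueness in the presence of singular fibres, under a growth condition which is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:Y\to B$ be a holomorphic submersion between compact connected K\"ahler manifolds, and fix a K\"ahler metric $\omega_B$ on $B$. Optimal symplectic connections are intended to be the canonical relatively K\"ahler metrics on $Y$. This paper asks to what extent they are determined by $Y$. There are three situations to consider.

\begin{enumerate}
\item The fibres admit constant scalar curvature K\"ahler (cscK) metrics, and their automorphism groups have constant dimension. This is the setting in which Dervan and Sektnan introduced the equation \cite{DS1}. They proved that two solutions in the same class differ by an automorphism of $\pi$ and a form pulled back from $B$ \cite[Theorem 1.1]{DS2}. Hallam found a second proof, using convexity \cite{Hal}.
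\item The submersion is polarised, and only degenerates to a submersion $X\to B$ as in (i). Its fibres are then analytically K-semistable. Ortu defined an optimal symplectic connection to be a relatively cscK metric on $X$ solving an equation with an extra term \cite{O1}. This term involves the first order deformations $v(b)$ of the fibres $X_b$ given by the degeneration. The expectation that solutions are unique is stated in the introduction to \cite{O1}, and we know of no proof in the literature. Later work treats moduli and deformations \cite{O2,O3,OS}, and in \cite{OS} the degeneration is still part of the data.
\item The automorphism groups of the fibres jump, or some fibres are singular. The analytic results just mentioned exclude both possibilities.
\end{enumerate}

In (ii) two choices are involved, the degeneration and the solution. Our main result shows that neither matters, and it allows the automorphism groups to jump. By a \emph{family} we mean a polarised submersion $(\X,\scL)\to B\times\D$, with $\D$ a disc, whose restriction $(X,L)$ to $B\times\{0\}$ has cscK fibres. We write $(\X_s,\scL_s)\to B$ for the restriction to $B\times \{s\}$. An optimal symplectic connection on a family need only have bounded potentials, and be smooth and solve the equation over a dense Zariski open subset of $B$. Precise definitions are in Section \ref{sec:families}.

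\begin{theorem}\label{thm:main}
Let $\omega$ and $\omega'$ be optimal symplectic connections on families $(\X,\scL)$ and $(\X',\scL')$. Suppose that $(\X_s,\scL_s)\cong(\X'_s,\scL'_s)$ over $B$ for a sequence of non-zero $s$ tending to $0$. Then there are an isomorphism $F:X\to X'$ over $B$, identifying a positive power of $L$ with the same power of $L'$, and a bounded function $\phi_B$ on $B$, such that
$$\omega=F^*\omega'+\pi^*\ddb\phi_B .$$
The function $\phi_B$ is smooth wherever both solutions are. Moreover $F_*v(b)=v'(b)$ at every $b$ where $\dim\Aut(X_b,L_b)$ is minimal.
\end{theorem}

The isomorphisms in the hypothesis need not depend continuously on $s$, and the $\X_s$ need not be isomorphic to each other. So the theorem is also a separatedness statement. When all the $\X_s$ with $s\neq0$ are isomorphic to $Y$, it has the following consequence.

\begin{corollary}\label{cor:main}
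Let $Y\to B$ be a polarised submersion. Up to isomorphism and forms pulled back from $B$, there is at most one triple $(X,v,\omega)$ arising from an optimal symplectic connection on a degeneration of $Y$. If $Y$ itself has cscK fibres and an optimal symplectic connection, then $X\cong Y$ and $v=0$.
\end{corollary}

\noindent Here $v$ is considered on the locus where the automorphism groups have minimal dimension, which is all of $B$ in Ortu's setting. When $B$ is a point, the statement about $X$ is Chen and Sun's uniqueness of cscK degenerations \cite{CS}, whose methods we use. For projective bundles it reflects the uniqueness of the polystable bundle associated with a semistable one.

Our second result returns to arbitrary K\"ahler classes and allows singular fibres. It makes no reference to the fibres over the bad set.

\begin{theorem}\label{thm:singular}
Let $Z\subsetneq B$ be an analytic subset, and let $\pi:X\to B\setminus Z$ be a proper holomorphic submersion. Suppose $\omega$ and $\omega'=\omega+\ddb\phi$ are optimal symplectic connections, and that
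$$\osc_{X_b}\phi=o\big(|\log\dist(b,Z)|\big)\qquad\text{as } b\to Z.$$
Then $\omega'=F^*\omega+\pi^*\ddb\phi_B$, where $\phi_B\in C^\infty(B\setminus Z)$ and $F$ is the time one flow of a vertical holomorphic vector field. If $\pi$ extends to a proper submersion over $B$ on which $\omega$ is smooth and relatively K\"ahler, then this vector field extends too. The conclusion fails if $o$ is replaced by $O$, however small the implied constant.
\end{theorem}

\noindent The case $Z=\emptyset$ is the theorem of Dervan and Sektnan. Taking $Z$ to contain the locus where the automorphism groups jump removes their hypothesis on those groups. We do not prove a common generalisation of the two theorems: our proof of Theorem \ref{thm:main} uses both the polarisation and the smoothness of the fibres.

The proofs in \cite{DS2,Hal} are global on the total space, whereas ours uses the maximum principle on the base. We show that a suitable distance between two solutions is subharmonic, as in Donaldson's work on bundles \cite{Don1}. The underlying formula is a pointwise version of Hallam's convexity. The distance is measured by the $L^2$-norm of vector fields, rather than by the Mabuchi metric. This suffices for Theorem \ref{thm:singular}.

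For Theorem \ref{thm:main} the two solutions live on different spaces, and the isomorphisms $\X_s\to\X'_s$ may diverge. Using the Calabi flow, we show that locally on $B$ these isomorphisms take values in the automorphism group of a single cscK fibre. We then compare the two families through elementary divisors, as in the separatedness arguments of Langton \cite{Lan} and Blum--Xu \cite{BX}. The squared distance between the solutions is asymptotic to a quadratic polynomial in $\log|s|$, and we prove in turn that each coefficient is constant on $B$. This forces the unitary part of the isomorphisms to converge to a holomorphic map, which is $F$.

\vspace{3mm}\noindent{\bf Outline:} Section \ref{sec:prelims} recalls cscK metrics and the two forms of the equation. Section \ref{sec:bochner} computes the Laplacian of the distance. Section \ref{sec:slices} studies isomorphisms between manifolds close to a cscK manifold. The two theorems are proved in Section \ref{sec:results}.

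\section{Preliminaries}\label{sec:prelims}

All fibres are compact and connected, of dimension $m$. The curvature of a Hermitian metric $h$ on a line bundle is $-\ddb\log h$, and we call $h$ cscK if its curvature is. On a fibre, $\Box=-\Lambda_\omega\ddb$ is the non-negative Laplacian. On the base we put $\Delta_B=\Lambda_{\omega_B}\ddb$, and $f$ is subharmonic if $\Delta_Bf\geq0$.

\subsection{Constant scalar curvature K\"ahler metrics}

Let $(M,\omega)$ be a compact cscK manifold. A complex function $u$ is a \emph{holomorphy potential} if $V_u=\nabla^{1,0}u=g^{i\bar j}u_{\bar j}\partial_i$ is holomorphic. If $u$ is also real and $f_\tau$ is the flow of $\Rea V_u$, then
\begin{equation}\label{eq:geodesic}
f_\tau^*\omega=\omega+\ddb\phi_\tau,\qquad \phi_\tau=\int_0^\tau f_r^*u\,dr .
\end{equation}
Since $\ddot\phi_\tau\geq0$, we have $u\leq\phi_1\leq f_1^*u$. The functions $u$ and $f_1^*u$ have the same range, so
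\begin{equation}\label{eq:osc}
\osc u\leq\osc\phi_1 .
\end{equation}

We use the structure theory of Matsushima, Lichnerowicz and Calabi \cite[Chapter 3]{Gau} and the uniqueness of cscK metrics \cite{Don2,BB} in the following form; see also \cite[Section 2.1]{Hal}.

\begin{theorem}\label{thm:csck}
\begin{enumerate}
\item The conjugate of a holomorphy potential is a holomorphy potential.
\item Every cscK metric in $[\omega]$ equals $f_1^*\omega$ for a unique real holomorphy potential $u$ of mean zero.
\item Suppose $\omega$ is the curvature of a metric $h$ on $L$. Let $\Gamma=\Aut(M,L)$, including the scalars, and let $K\subset\Gamma$ be the stabiliser of $h$. Then $K$ is compact and $\Gamma=K\exp(i\mfk)$ is its complexification. Every cscK metric on $L$ equals $(e^\eta)^*h$ for a unique $\eta\in i\mfk$. The vector fields generated by $i\mfk$ are the fields $\Rea V_u$ with $u$ real.
\end{enumerate}
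\end{theorem}

On holomorphy potentials we define a symmetric complex bilinear form
$$q(u_1,u_2)=\int_MV_{u_1}(u_2)\,\omega^m=\int_Mu_1\Box u_2\,\omega^m,$$
so that $q(u,\bar u)=\|V_u\|^2_{L^2}$. In case (iii) it induces a $K$-invariant non-negative form $q$ on $i\mfk$, whose kernel consists of the scalars.

We call $L$ \emph{sufficiently ample} if it embeds $M$ as a projectively normal variety cut out by quadrics, and $H^i(M,L^r)=0$ for all $i,r>0$.

\begin{lemma}\label{lem:RR}
If $L$ is sufficiently ample and $\eta\in i\mfk$, then $q(\eta,\eta)$ is determined by the eigenvalues, with multiplicity, of $\eta$ on $H^0(M,L^r)$ for $1\leq r\leq m+3$.
\end{lemma}

\begin{proof}
Let $u$ be the potential of $\eta$, normalised by the action on $L$. The equivariant extensions of $\omega$ and its Ricci form are given by $u$ and $\Box u$. By the equivariant Riemann--Roch formula \cite[Chapter 8]{BGV}, the trace of $\eta^2$ on $H^0(M,L^r)$ is a positive dimensional constant times a polynomial
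$$r^{m+2}\int_Mu^2\omega^m+r^{m+1}\Big(\frac{\Scal(\omega)}2\int_Mu^2\omega^m+q(u,u)\Big)+\cdots .$$
This polynomial is determined by $m+3$ of its values. So is the Hilbert polynomial, which determines the constant $\Scal(\omega)$.
\end{proof}

\subsection{Optimal symplectic connections}

Let $\pi:X\to U$ be a proper holomorphic submersion over a connected open subset of $B$. A closed real $(1,1)$-form $\omega$ is \emph{relatively cscK} if each restriction $\omega_b$ is cscK. Let $E_b$ be the space of real holomorphy potentials of mean zero on $X_b$. We call $\omega$ \emph{regular} if $\dim E_b$ is constant. The $E_b$ then form a smooth vector bundle $E$ \cite{DS1}.

If $\omega$ is regular and $\omega+\ddb\phi$ is also relatively cscK, Theorem \ref{thm:csck}(ii) gives a section $u$ of $E$ such that $\phi-\phi_1$ is constant on each fibre. This section is smooth \cite[Theorem 1.1]{Hal}, and the statement is local on the base. Indeed $u$ is locally bounded by \eqref{eq:osc}, hence continuous by uniqueness. It is then smooth by the implicit function theorem, since $u\mapsto f_1^*\omega_b$ is an immersion.

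Let $\scH$ be the $\omega$-orthogonal complement of the vertical tangent bundle, and let $\rho$ be the curvature of the metric induced by $\omega$ on $-K_{X/U}$. Using a subscript for horizontal components, put
$$\theta(\omega)=\Box\Lambda_{\omega_B}\omega_{\scH}+\Lambda_{\omega_B}\rho_{\scH}.$$
This is unchanged when a form from the base is added to $\omega$. In \cite{DS1,DS2} the symplectic curvature appears in place of $\omega_\scH$. The two differ by a form from the base, so give the same $\theta$.

\begin{definition}[\cite{DS1}]
A regular relatively cscK form $\omega$ is an \emph{optimal symplectic connection} if $\int_{X_b}u\,\theta(\omega)\,\omega^m=0$ for all $b\in U$ and $u\in E_b$.
\end{definition}

\begin{example}
Automorphism groups can jump for very simple solutions. Let $C$ be a hyperbolic curve, and give $B=\mathrm{Pic}^0(C)$ a flat metric. Let $\mathcal P\to B\times C$ be the Poincar\'e bundle normalised at a point of $C$, with its standard metric. Its curvature is invariant under translations of $B$ and vanishes along $C$. On $X=\pr(\mathcal P\oplus\mathcal P^{-1})$, let $\omega$ be the curvature of $\mathcal O(1)$ plus the hyperbolic metric. This is relatively cscK over $B$. We have $\dim E_b=3$ at the two-torsion points, and elsewhere $E_b$ is spanned by the potential $u$ of the obvious $\C^*$-action. The function $\int_{X_b}u\,\theta(\omega)\omega^m$ is constant by translation invariance of the curvature, and is odd under $b\mapsto-b$. So it vanishes.
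\end{example}

\subsection{K-semistable fibres}\label{sec:families}

Let $T(M,L)$ be the space of first order deformations of a polarised manifold. It is a holomorphic representation of $\Aut(M,L)$. Given a cscK metric $\omega$, each class has a unique representative in $\Omega^{0,1}(T^{1,0}M)$ which is symmetric, $\bar\partial$-closed and orthogonal to the image of $\bar\partial\nabla^{1,0}$. These representatives form the space called $\widetilde H^1$ in \cite{O1}. Their $L^2$-norm is the Weil--Petersson norm $\|\cdot\|_\omega$ \cite{FS}. It is natural under isomorphisms, so $i\mfk$ acts on $T(M,L)$ by self-adjoint operators.

A \emph{family} is a proper holomorphic submersion $\X\to B\times\D$ with a relatively ample line bundle $\scL$, such that every fibre $(X_b,L_b)$ of the restriction $(X,L)$ to $B\times\{0\}$ admits a cscK metric. Let $v(b)\in T(X_b,L_b)$ be the Kodaira--Spencer class of $\partial/\partial s$, where $s$ is the coordinate on $\D$. Fix a constant $\kappa>0$.

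\begin{definition}\label{def:osc}
An \emph{optimal symplectic connection on the family} is the curvature $\omega$ of a Hermitian metric $h$ on $L$ with the following properties. The metric $h$ is within a bounded factor of a smooth metric. Over a dense Zariski open subset of $B$ it is smooth, $\omega$ is regular and relatively cscK, and
\begin{equation}\label{eq:osc-eq}
\int_{X_b}u\,\theta(\omega)\,\omega^m=\kappa\,\frac{d}{d\tau}\Big|_{\tau=0}\|v(b)\|^2_{f_\tau^*\omega_b}\qquad\text{for all }u\in E_b.
\end{equation}
\end{definition}

If $\eta\in i\mfk_b$ generates $f_\tau$, the right side of \eqref{eq:osc-eq} is $2\kappa\langle\eta v,v\rangle_\omega$. Ortu writes the equation as $p_E(\theta)+\frac\lambda2\nu=0$, where $p_E$ is the projection to $E$, $\lambda>0$, and $\nu$ is the value at $v(b)$ of the moment map for the action of $K_b$ on $T(X_b,L_b)$. Thus $\int u\nu\,\omega^m$ is a fixed multiple of $\langle\eta v,v\rangle_\omega$. The multiple is negative, because $\nu$ is the second variation of the scalar curvature along the deformation \cite[Section 2.3]{O1}, and the Mabuchi functional, with derivative $-\int u\Scal\,\omega^m$, is convex. So her equation is \eqref{eq:osc-eq}, with $\kappa$ proportional to $\lambda$. She assumes in addition that $h$ is smooth and regular over all of $B$.

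Rescaling $s$, or replacing $(\scL,h)$ by a power, only changes $\kappa$. After shrinking $\D$, we may therefore assume that $\scL$ is sufficiently ample on every fibre.

\section{A Bochner formula on the base}\label{sec:bochner}

In this section $\omega$ is a regular relatively cscK form on $X\to U$. No polarisation is needed.

\subsection{Horizontal derivatives}

The formula we want is pointwise on $U$, and is a sum over the directions of a coordinate system which is orthonormal at the given point. We may therefore restrict to a disc with coordinate $b$ and take $\omega_B=i\,db\wedge d\bar b$.

Write locally $\omega=\ddb\psi$, let $g_{i\bar j}=\psi_{i\bar j}$ be the fibre metric, and put $\ell=\log\det(g_{i\bar j})$. The horizontal lift $w=\partial_b+a^i\partial_i$ is defined by
\begin{equation}\label{eq:lift}
\psi_{b\bar j}+a^ig_{i\bar j}=0.
\end{equation}
Put $c=\Lambda_{\omega_B}\omega_\scH=\partial\bar\partial\psi(w,\bar w)$ and $A^i_{\bar j}=\partial_{\bar j}a^i$. Applying $\partial_{\bar l}$ to \eqref{eq:lift} shows that $g_{i\bar j}A^i_{\bar l}$ is symmetric in $j$ and $l$, so that $|A|^2=\partial_{\bar j}a^i\,\partial_i\bar a^j$. Applying $\partial_i$ and $\bar w$ gives
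\begin{equation}\label{eq:basic}
w(g_{i\bar j})=-g_{l\bar j}\,\partial_ia^l,\qquad w(\ell)=-\partial_ia^i,\qquad\bar w(a^i)=-g^{i\bar j}c_{\bar j}.
\end{equation}
In particular $\partial_b\int_{X_b}f\omega^m=\int_{X_b}w(f)\,\omega^m$ for every function $f$. Part (i) of the next lemma is a form of Schumacher's formula \cite{Sch}.

\begin{lemma}\label{lem:horizontal}
\begin{enumerate}
\item We have $\theta(\omega)=2\Box c-|A|^2$.
\item If $u$ is a holomorphy potential on each fibre, then so are $wu$ and $\bar wu$, and $V_{\bar wu}=\partial_{\bar b}V_u$.
\item The resulting connection on $E$ preserves both $\int u_1u_2\,\omega^m$ and $q(u_1,u_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:basic},
$$-\Lambda_{\omega_B}\rho_\scH=\bar ww\ell-\bar w(a^i)\ell_i=-\partial_i(\bar wa^i)+|A|^2-\bar w(a^i)\ell_i=-\Box c+|A|^2.$$

(ii) Write $V=V_u$, so that $u_{\bar j}=g_{i\bar j}V^i$. The conjugate of the first identity in \eqref{eq:basic} gives
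$$(\bar wu)_{\bar j}=\bar w(g_{i\bar j}V^i)+u_{\bar l}\,\partial_{\bar j}\bar a^l=g_{i\bar j}\bar w(V^i)=g_{i\bar j}\,\partial_{\bar b}V^i.$$
The field $\partial_{\bar b}V$ is holomorphic on each fibre, which proves the claims about $\bar wu$. The claim about $wu$ follows by conjugation and Theorem \ref{thm:csck}(i).

(iii) Only $q$ needs an argument. From \eqref{eq:basic} we get $w(\ell_{\bar j})=-\nabla_lA^l_{\bar j}$. The fibrewise scalar curvature $-g^{i\bar j}\ell_{i\bar j}$ is a constant independent of $b$. Applying $w$ to it, the terms involving $\partial_ia^l$ cancel, leaving
\begin{equation}\label{eq:harmonic}
g^{i\bar j}\nabla_i\nabla_lA^l_{\bar j}=0.
\end{equation}
Now by (ii),
$$\partial_{\bar b}\,q(u_1,u_2)=q(\bar wu_1,u_2)+q(u_1,\bar wu_2)-\int_{X_b}(g^{i\bar l}\partial_i\bar a^j)\,u_{1,\bar l}\,u_{2,\bar j}\,\omega^m.$$
The tensor in brackets is symmetric, and $\nabla_{\bar l}\nabla_{\bar j}$ annihilates $u_1$ and $u_2$. So we may replace $u_{1,\bar l}u_{2,\bar j}$ by $\frac12\nabla_{\bar l}\nabla_{\bar j}(u_1u_2)$, and the integral vanishes by \eqref{eq:harmonic}. Conjugation gives the statement for $\partial_b$.
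\end{proof}

\subsection{The formula}

Let $u$ be a smooth section of $E$, and let $V=V_u$. Define $f_\tau$ and $\phi_\tau$ fibrewise by \eqref{eq:geodesic}, and set
$$\omega_\tau=\omega+\ddb\phi_\tau,\qquad u_\tau=f_\tau^*u,\qquad N=q(u,u)\in C^\infty(U).$$
The derivative $\bar\partial V$ is a $(0,1)$-form on $U$ with values in holomorphic vector fields on the fibres. Let $\|\bar\partial V\|_\tau$ be its fibrewise $L^2$-norm with respect to $\omega_\tau$ and $\omega_B$.

\begin{proposition}\label{prop:bochner}
For every $\tau$ we have $|\partial N|^2\leq4N\|\bar\partial V\|_\tau^2$ and
$$\Delta_BN=2\|\bar\partial V\|^2_\tau+\frac d{d\tau}\int_{X_b}u_\tau\,\theta(\omega_\tau)\,\omega_\tau^m .$$
\end{proposition}

\begin{proof}
Replacing $(\omega,u)$ by $(\omega_\tau,u_\tau)$ changes neither $V$ nor $N$, so we may take $\tau=0$. Lemma \ref{lem:horizontal} gives $\partial_{\bar b}N=2q(\bar wu,u)$, which implies the inequality. It also gives
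\begin{equation}\label{eq:ddN}
\partial_b\partial_{\bar b}N=2q(\Rea w\bar wu,u)+2\|\partial_{\bar b}V\|^2.
\end{equation}
Put $D=\partial_\tau-\Rea V$. On each fibre $f_\tau$ is a holomorphic isometry from $\omega_\tau$ to $\omega$, so
\begin{equation}\label{eq:dtheta}
\frac d{d\tau}\Big|_{\tau=0}\int_{X_b}u_\tau\,\theta(\omega_\tau)\,\omega_\tau^m=\int_{X_b}u\,\big(2\Box Dc-D|A|^2\big)\,\omega^m.
\end{equation}

By \eqref{eq:lift}, the variation of $w$ does not contribute to that of $c$. Hence $\dot c=\partial\bar\partial u(w,\bar w)=w\bar wu+V(c)$, by the last identity in \eqref{eq:basic}. Taking real parts gives $Dc=\Rea w\bar wu$.

Differentiating \eqref{eq:lift} in $\tau$ gives $g_{i\bar j}\dot a^i=-w(u_{\bar j})$. We evaluate this in two ways, first using $u_{\bar j}=g_{i\bar j}V^i$, and then by commuting $w$ with $\partial_{\bar j}$ and using the symmetry of $A$:
$$\dot a^i=V^l\partial_la^i-w(V^i),\qquad\dot a^i=-V_{wu}^i+A^i_{\bar l}\,\overline{V^l}.$$
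Both $V$ and $V_{wu}$ are holomorphic on the fibres. Applying $\partial_{\bar j}$ therefore shows that $\dot A$ equals the Lie derivative of $A$ along $V$, and also its Lie derivative along $\overline V$. So it is the Lie derivative along $\Rea V$, and $D|A|^2=0$. Thus \eqref{eq:dtheta} equals $2q(\Rea w\bar wu,u)$, and we conclude by \eqref{eq:ddN}.
\end{proof}

\section{Isomorphisms near a cscK manifold}\label{sec:slices}

\subsection{Slices}

Let $W$ be a vector space and $\Hilb$ the Hilbert scheme of the space $\pr(W)$ of lines. Write $(M_y,L_y)$ for the polarised scheme given by $y\in\Hilb$. We call $x$ a \emph{cscK point} if $M_x$ is smooth, $L_x$ is sufficiently ample and has a cscK metric, and $W=H^0(M_x,L_x)^*$. For $y$ near such a point, the stabiliser of $y$ in $\GL(W)$ is $\Aut(M_y,L_y)$, and $T(M_y,L_y)$ is the quotient of $T_y\Hilb$ by the tangent space of the orbit.

A Hermitian metric $h$ on $L_y$ defines a Hermitian norm $|\cdot|_h$ on $W$. Its unit ball is the ellipsoid of least volume containing the image of the unit circle bundle of $L_y^{-1}$. This construction is continuous and natural under isomorphisms. By John's theorem on ellipsoids, metrics within a bounded factor of each other give norms within a bounded factor of each other.

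Let $x$ be a cscK point, with stabiliser $\Gamma$, and let $G$ be the identity component of $\Gamma$. We construct a slice as in \cite{Lun}. Embed $\Hilb$ equivariantly in a projective space $P$. As $\Gamma$ is reductive, $x$ is the origin of an affine chart of $P$ on which $\Gamma$ acts linearly. In this chart let $\Sigma$ be a $\Gamma$-invariant complement to the tangent space of the orbit of $x$, and put $S=\Sigma\cap\Hilb$. The map $\GL(W)\times_\Gamma\Sigma\to P$ is a local biholomorphism at $[1,x]$. This has three consequences.

\begin{enumerate}[label=(S\arabic*)]
\item There is a holomorphic map $p$ from a neighbourhood of $x$ in $\Hilb$ to $\GL(W)$, with $p(x)=1$ and $p(y)y\in S$.
\item There are open neighbourhoods of $1\in\GL(W)$ and of $x\in S$ such that, if $g$ lies in the first and $y,gy$ lie in the second, then $g\in\Gamma$.
\item If $y\in S$ is near $x$ and fixed by $G$, then $T_yS\cong T(M_y,L_y)$ as $G$-modules.
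\end{enumerate}

We need (S2) without the restriction on $g$. The proof adapts the strategy of Chen and Sun \cite{CS}, and uses two facts about the Calabi flow. First, it does not increase the Mabuchi distance between two K\"ahler potentials \cite{CC}, \cite[Section 2]{CS}. Second, regard it as a flow of compatible integrable complex structures on a fixed symplectic manifold, and fix a $C^{l,\alpha}$-neighbourhood of a cscK structure $J$, with $l$ large. Then the flow starting sufficiently close to $J$ exists for all time, stays in that neighbourhood, and converges in $C^{l,\alpha}$ to a cscK structure. This is \cite[Theorem 5.3]{CS}; that the flow stays close to $J$ is part of the \L ojasiewicz argument proving it.

\begin{proposition}\label{prop:slice}
Let $x,x'$ be cscK points. Suppose $y_i\to x$ and $y_i'\to x'$, with $y'_i=g_iy_i$ for some $g_i\in\GL(W)$. Then
\begin{enumerate}
\item $x'\in\GL(W)x$;
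\item if $x'=x$ and $y_i,y_i'\in S$, then $g_i\in\Gamma$ for all large $i$.
\end{enumerate}
Thus $x$ has a neighbourhood $S_0\subset S$ such that $y,gy\in S_0$ implies $g\in\Gamma$.
\end{proposition}

\begin{proof}
We may pass to subsequences. Fix cscK metrics $h_x$ and $h_{x'}$. Choose metrics $h_i$ on $L_{y_i}$ converging smoothly to $h_x$, and let $h_i(t)$ be the Calabi flow starting at $h_i$. By Moser's argument, $(M_{y_i},L_{y_i},h_i(t))$ is isomorphic to the fixed symplectic manifold and Hermitian line bundle underlying $(M_x,L_x,h_x)$, with a complex structure $J_i(t)$ and a unitary connection $\nabla_i$. The connection is independent of $t$, because the horizontal lift of the Moser isotopy identifies the Chern connections. As $i\to\infty$, the pair $(J_i(t),\nabla_i)$ tends to that of $x$, uniformly in $t$.

Since $H^1(M_x,L_x)=0$, a basis of holomorphic sections can be chosen continuously for nearby pairs. This gives continuous paths $a_i(t)\in\GL(W)$, with $a_i(0)\to1$, which have the following properties. As $i\to\infty$, the points $z_i(t)=a_i(t)y_i$ and the metrics transported to them tend to $x$ and $h_x$, uniformly in $t$. As $t\to\infty$, they converge to a point $z_i$ and a cscK metric on $L_{z_i}$. By (S1) we may assume $z_i(t)\in S$. Define $h_i'(t)$, $a_i'(t)$, $z_i'(t)$ and $z_i'$ in the same way.

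Fix a large $i$ and write $g_i^*h_i'(t)=e^{-\phi(t)}h_i(t)$. These are two Calabi flows on the same manifold, so their Mabuchi distance is bounded. By \cite[Theorem 3]{Dar}, this distance controls the integral of $|\phi(t)|$ against each of the two volume forms. Both flows converge modulo diffeomorphisms, so their Green functions are uniformly bounded below. Green's formula for the first metric then bounds $\sup\phi(t)$, and for the second it bounds $\sup(-\phi(t))$. Comparing the associated norms on $W$, we see that
$$m_i(t)=a_i'(t)\,g_i\,a_i(t)^{-1}$$
stays in a compact subset of $\GL(W)$. Along some sequence $t_j\to\infty$ it converges to an element $m_i$ with $m_iz_i=z_i'$.

By Theorem \ref{thm:csck} we can write $m_i=n_ie_i$, where $e_i$ is in the identity component of the stabiliser of $z_i$, and $n_i$ identifies the two limiting cscK metrics. So $n_i$ is an isometry between norms which converge to $|\cdot|_{h_x}$ and $|\cdot|_{h_{x'}}$. A subsequence of the $n_i$ converges to some $n$ with $nx=x'$. This proves (i).

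In case (ii) we have $n\in\Gamma$, and we apply (S2) repeatedly. Applied to $n^{-1}n_i$, it gives $n_i\in\Gamma$. Applied to small elements of the stabiliser of $z_i$, it gives $e_i\in\Gamma$. Hence $m_i\in\Gamma$. Applied to $m_i^{-1}m_i(t_j)$ and the point $z_i(t_j)$, it gives $m_i(t_j)\in\Gamma$ for large $j$. Finally it shows that the closed set $\{t:a_i(t)\in\Gamma\}$ contains $0$ and is open, and likewise for $a_i'$. Therefore $g_i=a_i'(t_j)^{-1}m_i(t_j)a_i(t_j)$ lies in $\Gamma$.
\end{proof}

\subsection{Polar decompositions}

An isomorphism $g$ of Hermitian vector spaces is uniquely $ke^\eta$, with $k$ unitary and $\eta$ self-adjoint. We need to perturb this decomposition when $\eta$ is large. For the unitary factor, compare \cite{Li}.

\begin{lemma}\label{lem:polar}
Let $g=ke^\eta$, and let $a,a'$ be within $\epsilon\leq\frac12$ of the identity. Then the polar decomposition $a'ga=\tilde ke^{\tilde\eta}$ satisfies
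$$|\tilde k-k|\leq C\epsilon,\qquad|\tilde\eta-\eta|\leq C\epsilon(1+|\eta|),$$
where $C$ depends only on the dimension.
\end{lemma}

\begin{proof}
Along a path $g=ke^\eta$ we have
$$k^{-1}(\dot gg^{-1})k=\Big(k^{-1}\dot k+\frac{\cosh\ad\eta-1}{\ad\eta}\dot\eta\Big)+\frac{\sinh\ad\eta}{\ad\eta}\dot\eta .$$
The bracket is skew-adjoint and the last term is self-adjoint. The operator $\ad\eta$ is self-adjoint for the Hilbert--Schmidt norm, and $|\sinh r|\geq\max(|r|,\cosh r-1)$ for real $r$. Hence $|\dot\eta|\leq|\dot gg^{-1}|$ and $|\dot k|\leq2|\dot gg^{-1}|$. This deals with $a'$. For $a$, apply the same estimate to the adjoint $g^*=k^{-1}\exp(k\eta k^{-1})$.
\end{proof}

\section{Results on optimal symplectic connections}\label{sec:results}

\subsection{Singular fibres}

We begin with the case in which there is no degeneration. Both theorems use the following standard form of the maximum principle.

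\begin{lemma}\label{lem:max}
Let $Z\subsetneq B$ be analytic, and let $f$ be continuous and weakly subharmonic on $B\setminus Z$. If $f\leq o(|\log\dist(\cdot,Z)|)$ near $Z$, then $f$ is constant.
\end{lemma}

\begin{proof}
We may assume $Z\neq\emptyset$. There is a smooth function $\psi$ on $B\setminus Z$ with $\ddb\psi\geq-C\omega_B$ and $\psi\leq\log\dist(\cdot,Z)+C$ \cite[Lemma 2.1]{DP}. Fix a closed ball $U\subset B\setminus Z$. Adding the solution of a Poisson equation on $B$, we may assume $\Delta_B\psi>0$ outside $U$. For $\epsilon>0$ the function $f+\epsilon\psi$ tends to $-\infty$ along $Z$ and has no local maximum outside $U$. Letting $\epsilon\to0$ shows that $f$ attains its supremum in $U$. As $B\setminus Z$ is connected, $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Let $u$ be the section of $E$ for which $\phi-\phi_1$ is the pullback of a function $\phi_B$. Integrate Proposition \ref{prop:bochner} over $0\leq\tau\leq1$. The boundary terms vanish, so
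$$\Delta_BN=2\int_0^1\|\bar\partial V\|_\tau^2\,d\tau,\qquad|\partial N|^2\leq2N\Delta_BN.$$
It follows that $\sqrt{1+N}$ is subharmonic. By Lemma \ref{lem:horizontal}(iii), $N\leq C\int_{X_b}u^2\omega^m$ with $C$ independent of $b$. So \eqref{eq:osc} gives $\sqrt N\leq C'\osc_{X_b}\phi$, and $N$ is constant by Lemma \ref{lem:max}. Hence $V$ is holomorphic on $X$.

We check that $f_1^*\omega-\omega_1$ is $\ddb$ of a function on the base; in fact it vanishes. By Lemma \ref{lem:horizontal}(ii), $\bar wu$ is constant on each fibre. It has mean zero, so it is zero. Thus $\iota_V\omega=i\bar\partial u$ holds in the horizontal directions as well as the vertical ones, and \eqref{eq:geodesic} holds on $X$. This gives the result with $F=f_1$.

If $\pi$ and $\omega$ extend over $B$, the constancy of $N$ and the mean value inequality on the fibres show that $V$ is bounded. So it extends holomorphically.

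For sharpness take $B=\pr^1$, $Z=\{0,\infty\}$ and $X=\C^*\times\pr^1$, with
$$\omega^a=\ddb\log(1+|b|^{2a}|\zeta|^2),\qquad 0\leq a<1.$$
Locally this is the pullback of the Fubini--Study form by $(b,\zeta)\mapsto b^a\zeta$, so $\theta(\omega^a)=0$. Its potential relative to $\omega^0$ has oscillation $2a\,|\log|b||$ on $X_b$. The holonomy of $\omega^a$ around the origin is a rotation through $2\pi a$, while that of $\omega^0$ is trivial. Automorphisms and forms from the base preserve the conjugacy class of the holonomy, so the conclusion fails for every $a>0$.
\end{proof}

\subsection{Comparing two families}

From now on we assume the hypotheses of Theorem \ref{thm:main}. Let $h,h'$ be the metrics with curvature $\omega,\omega'$. Let $R$ and $R'$ be the duals of the direct images of $\scL$ and $\scL'$ on $B\times\D$, so that $\X\subset\pr(R)$ and $\X'\subset\pr(R')$. We shrink discs without comment.

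\begin{lemma}\label{lem:curve}
After a base change $s=z^d$, there is a meromorphic section $g(b,z)$ of $\Hom(R,R')$ which, for $z\neq0$, is holomorphic, invertible and maps $\X_{b,z^d}$ onto $\X'_{b,z^d}$.
\end{lemma}

\begin{proof}
By Grauert's theorems there are sections $e_1,\dots,e_l$ of $\Hom(R,R')$ which restrict to a basis of the sections over $B\times\{s\}$ for every small $s\neq0$. Put $g=\sum c_je_j$. The line bundle $\det R^*\otimes\det R'$ has degree zero on $B\times\{s\}$, since it is trivial for some $s$. So $g$ is invertible over $B\times\{s\}$ as soon as $\det g(b_0,s)\neq0$ at one fixed point $b_0$. For each $b$, the condition that $g$ map $\X_{b,s}$ to $\X'_{b,s}$ says that the quadrics containing $\X'_{b,s}$ pull back to zero on $\X_{b,s}$. This is a system of polynomial equations in the $c_j$, with coefficients holomorphic on $\D$.

Let $\mathcal K$ be the field of meromorphic germs at $0\in\D$. These equations, for all $b$ together, generate a proper ideal of $\mathcal K[c_1,\dots,c_l,1/\det g(b_0,\cdot)]$. Otherwise finitely many of them would exclude solutions for all small $s\neq0$. By the Nullstellensatz they have a common zero over the algebraic closure of $\mathcal K$, which is the field of convergent Puiseux series. This zero gives $g$.
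\end{proof}

By Proposition \ref{prop:slice}(i), $(X_b,L_b)\cong(X_b',L_b')$ for every $b$. Choose a dense Zariski open set $B^\circ\subset B$ on which
\begin{enumerate}
\item $h$ and $h'$ are smooth solutions of \eqref{eq:osc-eq};
\item $\dim\Aut(X_b,L_b)$ is minimal and $\dim T(X_b,L_b)$ is constant;
\item for each $p$, the leading coefficient of the Laurent expansion of $\Lambda^pg$ in $z$ does not vanish.
\end{enumerate}
Write $R_b,R_b'$ for the fibres at $(b,0)$, with the norms $|\cdot|_h$ and $|\cdot|_{h'}$. On $B^\circ$ these norms are continuous, and uniformly equivalent to smooth metrics defined over all of $B$. Put
$$g_t(b)=g(b,e^{-t}).$$
Local holomorphic frames of $R$ and $R'$ allow us to regard $g_t(b)$ as a map $R_b\to R_b'$.

\begin{lemma}\label{lem:asymptotics}
For $b\in B^\circ$ there are a unitary map $k(b):R_b\to R'_b$ and commuting self-adjoint operators $\xi(b),\sigma(b)$ on $R_b$, all continuous in $b$, such that in any frames
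\begin{equation}\label{eq:normal}
g_t=(1+O(e^{-t}))\,k\,e^{t\xi+\sigma}\,(1+O(e^{-t})),
\end{equation}
locally uniformly on $B^\circ$. The polar decomposition $g_t=k_te^{\eta_t}$ satisfies
\begin{equation}\label{eq:polar}
k_t=k+O(e^{-t}),\qquad\eta_t=t\xi+\sigma+O(te^{-t}).
\end{equation}
The section $\det(ke^\sigma)$ extends holomorphically to $B$, without zeros.
\end{lemma}

\begin{proof}
A change of frames alters $g_t$ by factors $1+O(e^{-t})$. By Lemma \ref{lem:polar}, \eqref{eq:normal} implies \eqref{eq:polar}, and so determines $k,\xi,\sigma$. It is therefore enough to prove \eqref{eq:normal} locally, in convenient frames.

By (iii), near a point of $B^\circ\times\{0\}$ the minors of $g$ of each size generate the same fractional ideal as a power of $z$. In particular some entry divides all the others. Clear its row and column; the remaining block has the same property. By induction there are frames, holomorphic in $(b,z)$, in which $g$ acts on a sum $\bigoplus W_j$ as multiplication by $z^j$ on $W_j$.

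By Gram--Schmidt there is a unique $n$ such that $n-1$ maps each $W_j$ into $W_{>j}$ and the spaces $n^{-1}W_j$ are orthogonal for $|\cdot|_h$. Similarly there is a unique $n'$ such that $n'-1$ maps each $W_j$ into $W_{<j}$ and the spaces $n'W_j$ are orthogonal for $|\cdot|_{h'}$. Both are continuous in $b$. The operators $gng^{-1}$ and $g^{-1}n'g$ are $1+O(z)$, so
$$n'gn=\big(n'(gng^{-1})n'^{-1}\big)\,g\,(g^{-1}n'g)=(1+O(z))\,g\,(1+O(z)).$$
Let $\xi$ act by $-j$ on $n^{-1}W_j$, so that $n'g_tn=n'n\,e^{t\xi}$. The map $n'n$ takes one orthogonal decomposition to the other. Hence its polar decomposition $ke^\sigma$ has $[\sigma,\xi]=0$, which proves \eqref{eq:normal}.

Finally, $\det(ke^\sigma)$ is the leading coefficient of $\det g$. This has no zeros on $B$, because the divisor of $\det g$ is supported on $\{z=0\}$.
\end{proof}

We now choose good frames near an arbitrary point $b_1\in B$. Let $S_0\subset S\subset\Sigma$ be the slice at $(X_{b_1},L_{b_1})$, with groups $K$, $\Gamma$ and $G$. We take $S_0$ to be $K$-invariant. Since $(X'_{b_1},L'_{b_1})\cong(X_{b_1},L_{b_1})$, (S1) gives a ball $U\ni b_1$ and frames of $R,R'$ in which the families are given by holomorphic maps
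$$y,y':U\times\D\to S_0,\qquad\text{with}\quad g(b,z)\,y(b,z^d)=y'(b,z^d).$$
By Proposition \ref{prop:slice}, $g$ takes values in $\Gamma$. After changing one frame by a constant element of $K$, it takes values in $G$. We call this a \emph{local model} at $b_1$.

Suppose $\dim\Aut(X_{b_1},L_{b_1})$ is minimal. The stabilisers of $y(b,0)$ and $y'(b,0)$ lie in $\Gamma$ and have the same dimension as $\Gamma$, so they contain $G$. The projections of $y$ and $y'$ to the $G$-fixed part of $\Sigma$ agree, and hence
\begin{equation}\label{eq:same}
y(b,0)=y'(b,0).
\end{equation}
So over $U$ the local model identifies $X$ with $X'$, and $G$ with the identity component of every $\Aut(X_b,L_b)$. Each $g_t$ becomes a holomorphic automorphism of $(X,L)|_U$. These identifications do not patch over $B$.

\subsection{A differential inequality}

Take a local model with $U\subset B^\circ$, and let $K_b$ be the stabiliser of $h$ on $L_b$. By Theorem \ref{thm:csck}(iii), on each fibre $g_t^*h'=(e^{\eta})^*h$ for some $\eta\in i\mfk_b$. Then $g_te^{-\eta}$ takes $h$ to $h'$, so it is unitary, and we have found the polar decomposition of $g_t$. Thus $\eta_t\in i\mfk_b$, and $k_t\in G$ is an isometry from $(X_b,L_b,h)$ to $(X'_b,L'_b,h')$. Both are smooth in $b$. By \eqref{eq:polar}, $k$ is also such an isometry, and $\xi,\sigma\in i\mfk_b$. We obtain continuous functions
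$$\beta=q(\xi,\sigma),\qquad\delta=q(\sigma,\sigma),$$
which are defined on all of $B^\circ$. In the local model,
\begin{equation}\label{eq:expansion}
q(\eta_t,\eta_t)=t^2q(\xi,\xi)+2t\beta+\delta+O(t^2e^{-t}).
\end{equation}

\begin{proposition}\label{prop:inequality}
On compact subsets of $U$, for large $t$,
$$\Delta_B\,q(\eta_t,\eta_t)\geq2\|k_t^{-1}\bar\partial k_t\|^2+4\kappa\|k_t^{-1}v'-v\|^2_\omega-Cte^{-t}.$$
The first norm is the $L^2$-norm of vector fields on $(X_b,\omega_b)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:bochner} to the flow $f_\tau=e^{\tau\eta_t}$. The endpoint $\omega_1$ differs from $g_t^*\omega'$ by a form from the base. As $g_t$ is holomorphic, $\omega_1$ solves \eqref{eq:osc-eq} with $g_t^{-1}v'$ in place of $v$. Since $e^{\eta_t}g_t^{-1}=k_t^{-1}$, integration in $\tau$ gives
\begin{equation}\label{eq:integrated}
\Delta_B\,q(\eta_t,\eta_t)=2\int_0^1\|\bar\partial V\|^2_\tau\,d\tau+2\kappa\Big(\langle\eta_tk_t^{-1}v',k_t^{-1}v'\rangle_\omega-\langle\eta_tv,v\rangle_\omega\Big).
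\end{equation}
From $k_t=g_te^{-\eta_t}$ and $\bar\partial g_t=0$ we get
$$k_t^{-1}\bar\partial k_t=-\int_0^1\Ad(e^{\tau\eta_t})\,\bar\partial\eta_t\,d\tau .$$
The integrand has norm $\|\bar\partial V\|_\tau$. So the integral in \eqref{eq:integrated} is at least $\|k_t^{-1}\bar\partial k_t\|^2$.

For the other term we find one class which is close to $v$ and whose image under $g_t$ is close to $v'$. By (S3) and the choice of $B^\circ$, the spaces $T_b=T_{y(b,0)}S\cong T(X_b,L_b)$ form a subbundle of $U\times\Sigma$, on which $\|\cdot\|_\omega$ and $\|\cdot\|_{\omega'}$ are continuous. The orthogonal projection $\Pi:\Sigma\to T_b$ for a $K$-invariant inner product is $G$-equivariant. With $s=e^{-dt}$, put
$$v_t=\Pi\Big(\frac{y(b,s)-y(b,0)}s\Big),\qquad\text{so that}\quad g_tv_t=\Pi\Big(\frac{y'(b,s)-y'(b,0)}s\Big)$$
by \eqref{eq:same}. Then $v_t=v+O(s)$ and $g_tv_t=v'+O(s)$. As $k_t$ is an isometry, $e^{\eta_t}v_t=k_t^{-1}v'+O(s)$.

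The eigenvalues of $\eta_t$ on $T_b\subset\Sigma$ are $O(t)$. So we may replace $v$ and $k_t^{-1}v'$ in \eqref{eq:integrated} by $v_t$ and $e^{\eta_t}v_t$, with an error $O(te^{-t})$. For real $a$,
$$a(e^{2a}-1)=2\int_0^1(ae^{\tau a})^2d\tau\geq2(e^a-1)^2.$$
Diagonalising $\eta_t$, the bracket is therefore at least $2\|e^{\eta_t}v_t-v_t\|_\omega^2-Cte^{-t}$. Since $e^{\eta_t}v_t-v_t=k_t^{-1}v'-v+O(s)$, the result follows.
\end{proof}

\subsection{Bounds near the special fibres}

To use the maximum principle we must control $\beta$ and $\delta$ near $B\setminus B^\circ$. We do this with the highest weights of the automorphism group of a special fibre.

\begin{proposition}\label{prop:bounds}
On $B^\circ$ the function $q(\xi,\xi)$ is constant and $\beta$ is bounded above. If $\beta$ is constant, then $\delta$ is bounded.
\end{proposition}

\begin{proof}
By compactness it suffices to work on $U\cap B^\circ$, in a local model at an arbitrary $b_1\in B$. Let $q_1$ be the form on $i\mfk$ given by the cscK metric on $X_{b_1}$. Fix a maximal abelian subspace $\mfa\subset i\mfk$ and a set of simple roots.

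\emph{Step 1: moving into $\mfa$.} By Proposition \ref{prop:slice}, the group $K_b$ and the element $k(b)$ lie in $\Gamma$. They lie in a compact subset independent of $b$, because $|\cdot|_h$ and $|\cdot|_{h'}$ are uniformly equivalent to a fixed norm. The group $K_b$ fixes the circumcentre of its orbit through the base point of the non-positively curved space $\Gamma/K$. So there is $\gamma=\gamma(b)$, in a fixed compact subset of $G$, with $\gamma K_b\gamma^{-1}\subset K$. After multiplying $\gamma$ by an element of $K\cap G$, the commuting elements
$$\tilde\xi=\gamma\xi\gamma^{-1},\qquad\tilde\sigma=\gamma\sigma\gamma^{-1}$$
lie in $\mfa$, and $t\tilde\xi+\tilde\sigma$ is dominant for large $t$. Thus $\tilde\xi$ is dominant, and
\begin{equation}\label{eq:levi}
\alpha(\tilde\sigma)\geq0\quad\text{for each simple root }\alpha\text{ with }\alpha(\tilde\xi)=0.
\end{equation}

For $r\leq m+3$, choose a $\Gamma$-invariant complement in $\Sym^rW^*$ to the equations of $X_{b_1}$. If $U$ is small, it maps isomorphically onto $H^0(X_b,L_b^r)$ for all $b\in U$. So each $\eta\in i\mfk_b$ has the same eigenvalues on this space as $\gamma\eta\gamma^{-1}$ has on $H^0(X_{b_1},L_{b_1}^r)$. Lemma \ref{lem:RR} and polarisation give
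$$q(\xi,\xi)=q_1(\tilde\xi,\tilde\xi),\qquad\beta=q_1(\tilde\xi,\tilde\sigma),\qquad\delta=q_1(\tilde\sigma,\tilde\sigma).$$

\emph{Step 2: highest weights.} Fix $b$, and consider the polar decomposition of $\gamma k^{-1}g_t\gamma^{-1}$ in $\Gamma=K\exp(i\mfk)$. By \eqref{eq:normal} and Lemma \ref{lem:polar}, its factors are $1+o(1)$ and $\exp(t\tilde\xi+\tilde\sigma+o(1))$. In particular $k\in G$. Let $\varrho$ be the irreducible representation of $G$ with highest weight $\varpi$. Since $\gamma$ and $k$ are uniformly bounded,
\begin{equation}\label{eq:weights}
\limsup_{t\to\infty}\big|\log\|\varrho(g_t(b))\|-t\varpi(\tilde\xi)-\varpi(\tilde\sigma)\big|\leq C_\varpi,
\end{equation}
with $C_\varpi$ independent of $b$.

It follows that $\varpi(\tilde\xi)$ is the order of the pole of $\varrho(g(b,\cdot))$ at $z=0$, and so is an integer. It is also the largest eigenvalue of $\xi(b)$ in $\varrho$, which is continuous in $b$. As $U\cap B^\circ$ is connected and $\varpi$ is arbitrary, $\tilde\xi$ is constant. Hence so is $q(\xi,\xi)$. Moreover the meromorphic function $z^{\varpi(\tilde\xi)}\varrho(g)$ has no pole along $z=0$, so it is bounded near $(b_1,0)$. Shrinking $U$, we deduce from \eqref{eq:weights} that
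\begin{equation}\label{eq:upper}
\varpi(\tilde\sigma)\leq C'_\varpi\quad\text{on }U\cap B^\circ .
\end{equation}

\emph{Step 3: conclusion.} Every linear form on $\mfa$ which is non-negative on the simple coroots is a non-negative combination of highest weights. So \eqref{eq:upper} holds for all such forms. By Weyl invariance, $q_1(\cdot,\alpha^\vee)$ is a positive multiple of $\alpha$. Hence $q_1(\tilde\xi,\cdot)$ is such a form, and $\beta$ is bounded above.

Suppose $\beta$ is constant but $\tilde\sigma$ is unbounded. Let $\mu\neq0$ be a limit of $\tilde\sigma/|\tilde\sigma|$ along a sequence with $|\tilde\sigma|\to\infty$. By \eqref{eq:upper}, $\mu=-\sum c_\alpha\alpha^\vee$ with $c_\alpha\geq0$, the sum being over simple roots. As $\beta$ is constant, $q_1(\tilde\xi,\mu)=0$. So $c_\alpha=0$ unless $\alpha(\tilde\xi)=0$, and in that case $\alpha(\mu)\geq0$ by \eqref{eq:levi}. Therefore
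$$q_1(\mu,\mu)=-\sum c_\alpha\,q_1(\mu,\alpha^\vee)\leq0.$$
This is impossible, since $q_1$ is positive definite on the span of the coroots. So $\tilde\sigma$ is bounded, and hence so is $\delta$.
\end{proof}

\subsection{Uniqueness of optimal symplectic connections}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a local model with $U\subset B^\circ$ and a test function $\chi\geq0$ on $U$. Since $q(\xi,\xi)$ is constant, Proposition \ref{prop:inequality} and \eqref{eq:expansion} give
\begin{equation}\label{eq:final}
\int_U(2t\beta+\delta)\,\Delta_B\chi\ \geq\ \int_U\chi\,\big(2\|k_t^{-1}\bar\partial k_t\|^2+4\kappa\|k_t^{-1}v'-v\|_\omega^2\big)-o(1)
\end{equation}
as $t\to\infty$, the integrals being taken against the volume form of $\omega_B$. Dividing by $t$ shows that $\beta$ is weakly subharmonic on $B^\circ$. It is bounded above, so it is constant by Lemma \ref{lem:max}. Then \eqref{eq:final} shows that $\delta$ is weakly subharmonic. It is bounded by Proposition \ref{prop:bounds}, so it is also constant.

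The left side of \eqref{eq:final} thus vanishes, and the integral on the right tends to zero. Recall that $k_t\to k$ locally uniformly, and that the norm of vector fields vanishes only on scalars. It follows that $k$ is holomorphic modulo scalars, and that $kv=v'$ on $B^\circ$.

Define
$$F=\exp\Big(\frac{\tr\sigma}{\operatorname{rank}R}\Big)\,k .$$
This is continuous and holomorphic modulo scalars. Its determinant is $\det(ke^\sigma)$, which is holomorphic by Lemma \ref{lem:asymptotics}. So $F$ is holomorphic on $B^\circ$. Since this determinant extends to $B$ without zeros and $k$ is unitary, $\tr\sigma$ is bounded. Hence $F$ and $F^{-1}$ are bounded, and $F$ extends to an isomorphism $R\to R'$ over $B\times\{0\}$. It maps $X$ to $X'$ over $B^\circ$, and therefore over $B$.

As $k$ is a fibrewise isometry, $F^*h'=e^{\phi_B}h$ over $B^\circ$, where $\phi_B$ is a constant multiple of $\tr\sigma$. So $\phi_B$ is bounded, and extends smoothly wherever $h$ and $h'$ are smooth. Taking curvatures gives $\omega=F^*\omega'+\pi^*\ddb\phi_B$.

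Finally, take a local model at a point where $\dim\Aut(X_b,L_b)$ is minimal. There $F$ takes values in $\Gamma$, by Proposition \ref{prop:slice}. By (S3), the equality $F_*v=v'$ is equivalent to $F\,\partial_sy(b,0)=\partial_sy'(b,0)$ in $\Sigma$. This holds on $U\cap B^\circ$, and so on $U$ by continuity.
\end{proof}

Corollary \ref{cor:main} follows at once. For its last statement, take one of the families to be $Y\times\D$.

\begin{remark}
For two solutions on the same family one can take $g$ to be the identity. Then $\xi=0$, and $\eta_t=\sigma$ is bounded. The left side of \eqref{eq:integrated} vanishes and both terms on the right are non-negative, so $\bar\partial V=0$ and $\sigma v=0$. Thus $F$ lies on the flow of a vertical holomorphic vector field on $X$ which fixes $v(b)$ for general $b$.
\end{remark}

\end{document}
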